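\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A Direct Approach to Time-Delayed Nonlocal Diffusion Models]{A Direct Approach to Time-Delayed Nonlocal Diffusion Models in Shifting Habitats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Lam, Li and Tao classified the spreading speeds of time-delayed nonlocal diffusion equations in shifting habitats by means of viscosity solutions of Hamilton-Jacobi equations. We give a short, self-contained proof of their classification. Their ten parameter regions are shown to be cases of one formula, valid in both directions and for every initial decay rate. The upper bound comes from two exponentials. The lower bound comes from one compactly supported subsolution, moved along straight segments. The birth function need not be monotone. The dependence of the speeds on the delay, including the locking thresholds, is read off from the same formula.

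Keywords: spreading speed, time delay, nonlocal diffusion, shifting habitat

\textbf{AMS Subject Classification (2020)}: 35K57, 35B40, 92D25.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{Sec:Int}

The density $u$ of adults in a population that disperses by jumps, matures after a time $\tau\ge0$, and lives in a habitat moving at speed $c_1\in\R$ can be modelled by
\begin{equation}\label{eq:main}
\begin{cases}
u_t=d(J*u-u)-\mu u+\mu f\big(x-c_1t,u(t-\tau,x)\big),& t>0,\ x\in\R,\\
u(\theta,x)=\phi(\theta,x),& \theta\in[-\tau,0],\ x\in\R.
\end{cases}
\end{equation}
The constants $d,\mu>0$ are the rates of dispersal and death, $J$ is the jump density, and $f$ describes births. Nicholson's blowflies model, $f(z,u)=r(z)ue^{-u}$, is the usual example. Moving habitats were introduced in \cite{PL,BDNZ} to describe climate change. We consider habitats that are favorable at both ends.

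In the sense of Aronson and Weinberger \cite{AW}, positive numbers $c_r$ and $c_l$ are the rightward and leftward spreading speeds of $u$ if, for all small $\eta>0$,
\[
\lim_{t\to\infty}\ \sup_{x/t\,\notin\,(-c_l-\eta,\,c_r+\eta)}u(t,x)=0,
\qquad
\liminf_{t\to\infty}\ \inf_{x/t\,\in\,[-c_l+\eta,\,c_r-\eta]}u(t,x)>0 .
\]
These speeds need not be those of either limiting habitat. A front may be locked to the moving transition, or pulled by a better habitat far ahead of it \cite{HS,GL}.

Most of what is known comes from the Hamilton-Jacobi method of Freidlin \cite{Fr} and Evans and Souganidis \cite{ES}. It was adapted to shifting habitats with local diffusion in \cite{LY,LNY}, and to nonlocal diffusion without delay in \cite{TLRX}. Jiang, Lam, Li and Tao \cite{JLLT} then determined $c_r$ and $c_l$ for \eqref{eq:main}, for all $c_1$ and all initial decay rates. Their proof passes to half-relaxed limits and identifies the limit by constructing viscosity solutions, or sub- and supersolutions, in ten parameter regions. It relies on a comparison theorem for discontinuous Hamiltonians (see \cite{LY}), an a priori estimate from \cite{LZ}, and the spreading theorem for the homogeneous equation.

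For the local Fisher-KPP equation without delay there are also direct proofs, based on sub- and supersolutions glued together from explicit pieces; see \cite[Chapter 6]{LL} and \cite{GGM,GG,JW}. These are the closest in method to the present paper (Table \ref{tab}). The gluing is done regime by regime, and is checked through the jumps of $\partial_x$ at the junctions. For \eqref{eq:main} such a check does not suffice, since the convolution and the delay reach across a junction.

\begin{table}[ht]
\centering
\caption{Proofs of spreading speed formulas in habitats favorable at both ends.}\label{tab}
\begin{tabular}{llll}
\toprule
Reference & Diffusion & Delay & Method\\
\midrule
\cite{LY} & local & yes & Hamilton-Jacobi limit\\
\cite{TLRX} & nonlocal & no & Hamilton-Jacobi limit\\
\cite{JLLT} & nonlocal and local & yes & Hamilton-Jacobi limit\\
\cite{GGM,JW} & local & no & glued sub- and supersolutions\\
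\midrule
This paper & nonlocal and local & yes & transport along segments\\
\bottomrule
\end{tabular}
\end{table}

We reprove the results of \cite{JLLT} with no limit equation, no gluing, and no outside result beyond calculus and Gronwall's inequality. The speeds are theirs; what is new is the proof, which rests on two observations.
\begin{itemize}
\item \textbf{Exponential lower bounds travel along straight lines.} A solution $e^{-px+\HH(p)t}$ of the linearized equation, cut off by a wide bump moving at the velocity $\HH'(p)$, is a subsolution up to a factor $e^{-\eps t}$. This takes one tangent-line inequality, which treats the jumps and the delay alike (Lemma \ref{lem:sub}).
\item \textbf{The transition acts as a second initial datum.} If the line $x=c_1t$ outruns the population, then the small density on that line imposes a decay rate $q$ on the habitat behind it. The argument used ahead of the line can be repeated behind it, with $q$ in place of the initial decay rate. This gives one formula for all regimes (Theorem \ref{thm:main}).
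\end{itemize}

Several ingredients are borrowed. Following optimal broken lines is the idea behind Freidlin's formula \cite{Fr}, and the choice of velocity is that of Cram\'er's exponential tilting. Truncated exponential subsolutions for nonlocal equations go back at least to Diekmann \cite{Di}. Jin and Zhou \cite{JZ} use them with a cosine cutoff and a velocity close to $\HH'(p)$, and Xu, Li and Ruan \cite{XLR} apply compactly supported subsolutions one after another. Two-exponential supersolutions are standard in the direct proofs cited above. Replacing a birth function by a monotone minorant is a device of Thieme \cite{Th}.

\textbf{Outline of the paper:} The hypotheses and theorems are stated in Section \ref{Sec:Pre}. Section \ref{Sec:Est} proves the general formula and contains all the analysis of \eqref{eq:main}. Section \ref{Sec:Speed} evaluates the formula on the regions of \cite{JLLT}, and Section \ref{Sec:tau} treats the delay. Appendix \ref{App} covers Laplacian diffusion.

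\section{Preliminary}\label{Sec:Pre}

Fix $M>0$. We use the following hypotheses.
\begin{itemize}
\item[(J)] $J$ is a continuous, even, compactly supported probability density.
\item[(F)] $f$ is continuous on $\R\times[0,M]$. There is a function $r$ that has limits $R_\pm=r(\pm\infty)>1$ and takes its values between them, such that for every $\eta>0$ there is $\delta>0$ with
\[
(r(z)-\eta)\min\{u,\delta\}\le f(z,u)\le r(z)u\qquad\text{on }\R\times[0,M].
\]
\item[(IC)] $\phi$ is continuous, $0\le\phi\le M$ and $\phi\not\equiv0$. Uniformly in $\theta$, the quotient $-\ln\phi(\theta,x)/|x|$ tends to $\lambda^r\in(0,\infty]$ as $x\to+\infty$, and to $\lambda^l\in(0,\infty]$ as $x\to-\infty$.
\end{itemize}
By a solution we mean a continuous function $u:[-\tau,\infty)\times\R\to[0,M]$ that is $C^1$ in $t>0$ and satisfies \eqref{eq:main}.

This includes the setting of \cite[Section 2]{JLLT}, where solutions take values in an interval $[0,u^*]$. There $r=\partial_uf(\cdot,0)$ is nondecreasing, $1<R_-<R_+$, $f\le ru$, and $f\ge(r-\eta)u$ for small $u$, uniformly in $z$. Moreover $f$ is nondecreasing in $u\in[0,u^*]$, so (F) holds with $M=u^*$. Both of their classes of initial data, (IC$^\lambda$) and (IC$^\infty$), satisfy (IC). Boundedness of $u$ is needed for the results to hold; see Remark \ref{rem:bounded}.

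Let $D(p)=d\big(\int_\R J(y)e^{py}dy-1\big)$, and define $\HH_\pm(p)$ as the solution $h$ of
\begin{equation}\label{eq:disp}
h+\mu-\mu R_\pm e^{-\tau h}=D(p).
\end{equation}
The left side is concave in $h$, has derivative at least $1$, and is negative at $h=0$. The right side is even, nonnegative and superlinear, with $D''>0$. Hence $\HH_\pm$ is smooth, even, positive and superlinear, with $\HH_\pm''>0$. It increases strictly with $R_\pm$ and decreases strictly with $\tau$. Put
\[
\Psi_\pm=(\HH_\pm')^{-1},\qquad c_\pm(p)=\HH_\pm(p)/p\quad(p>0),\qquad c_\pm(\infty)=\HH_\pm'(\infty)=\infty .
\]
The function $c_\pm$ blows up at $0$ and at $\infty$, and $p^2c_\pm'=p\HH_\pm'-\HH_\pm$ is strictly increasing. So $c_\pm$ has a single critical point $\nu_\pm^*$, where it attains its minimum $c_\pm^*=\HH_\pm'(\nu_\pm^*)$.

For $\lambda\in(0,\infty]$ and $s>0$ define
\[
\sigma_\pm(\lambda)=\inf_{0<p<\lambda}c_\pm(p)=c_\pm\big(\min\{\lambda,\nu_\pm^*\}\big),
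\qquad
\ell_\pm(s,\lambda)=\sup_{0<p<\lambda}\,[sp-\HH_\pm(p)].
\]
The supremum is the value at $p=\min\{\lambda,\Psi_\pm(s)\}$, and
\begin{equation}\label{eq:sign}
\ell_\pm(s,\lambda)\ \text{ has the sign of }\ s-\sigma_\pm(\lambda).
\end{equation}
Our main theorem allows $R_-$ and $R_+$ to be in either order.

\begin{theorem}\label{thm:main}
Assume {\rm(J), (F)} and {\rm(IC)}. Every solution of \eqref{eq:main} has the rightward spreading speed
\begin{equation}\label{eq:speed}
c_r=\begin{cases}
\sigma_+(\lambda^r)&\text{if }c_1\le\sigma_+(\lambda^r),\\
\min\{c_1,\sigma_-(q)\}&\text{if }c_1\ge\sigma_+(\lambda^r),
\end{cases}
\end{equation}
where $q$ is the smallest positive root of $c_1p-\HH_-(p)=\ell_+(c_1,\lambda^r)$, and $q=\infty$ if there is none. This speed is continuous in $(\lambda^r,c_1)\in(0,\infty]\times\R$. The same statements hold for $c_l$, with $(\lambda^l,-c_1)$ in place of $(\lambda^r,c_1)$ and with the subscripts $+$ and $-$ exchanged.
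\end{theorem}

The remaining theorems spell out \eqref{eq:speed} when $R_-<R_+$. In that case $\HH_-<\HH_+$ and $c_-^*<c_+^*$. Set
\[
g(p)=\frac{\HH_+(p)-\HH_-(\nu_-^*)}{p-\nu_-^*}\quad(p>\nu_-^*),\qquad
k(p)=\frac{\HH_+(\nu_+^*)-\HH_-(p)}{\nu_+^*-p}\quad(0<p<\nu_+^*),
\]
and $\bar c_1=\min g$. Let $\hat g(\lambda)=\inf\{g(p):\nu_-^*<p\le\lambda\}$, with $\inf\emptyset=\infty$. Let $\nu_1\in(0,\nu_-^*)$ solve $c_-(\nu_1)=c_+^*$.

\begin{theorem}\label{thm:right}
Assume {\rm(J), (F), (IC)} and $R_-<R_+$, and write $\lambda=\lambda^r$. Then $c_r$ equals
\[
\begin{array}{ll}
c_+(\lambda)&\text{on }A_1=\{\lambda<\nu_+^*,\ c_1\le c_+(\lambda)\},\\[2pt]
c_-(\underline p)&\text{on }A_2=\{\lambda\le\nu_+^*,\ c_+(\lambda)<c_1<\hat g(\lambda)\}\cup\{\lambda>\nu_+^*,\ \HH_+'(\lambda)\le c_1<\hat g(\lambda)\},\\[2pt]
c_-(\bar p)&\text{on }A_3=\{\lambda>\nu_+^*,\ c_+^*\le c_1<\min\{\HH_+'(\lambda),\bar c_1\}\},\\[2pt]
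c_+^*&\text{on }A_4=\{\lambda\ge\nu_+^*,\ c_1\le c_+^*\},\\[2pt]
c_-^*&\text{on }A_5=\{c_1\ge\hat g(\lambda)\}.
\end{array}
\]
Here $\underline p$ and $\bar p=\bar p(c_1)$ are the smallest positive roots of, respectively,
\[
c_1p-\HH_-(p)=c_1\lambda-\HH_+(\lambda),\qquad c_1p-\HH_-(p)=\ell_+(c_1,\infty).
\]
Moreover, $\bar c_1$ is the only $c_1\ge c_+^*$ with $\bar p(c_1)=\nu_-^*$.
\end{theorem}

\begin{theorem}\label{thm:left}
Assume {\rm(J), (F), (IC)} and $R_-<R_+$, and write $\lambda=\lambda^l$ and $\tilde c_1=-c_1$. Then $c_l$ equals
\[
\begin{array}{ll}
c_-(\lambda)&\text{on }B_1=\{\lambda\le\nu_-^*,\ \tilde c_1<c_-(\lambda)\},\\[2pt]
c_+(p_*)&\text{on }B_2=\{\lambda<\nu_1,\ \tilde c_1\ge c_-(\lambda)\}\cup\{\nu_1\le\lambda<\nu_+^*,\ \tilde c_1\ge k(\lambda)\},\\[2pt]
\tilde c_1&\text{on }B_3=\{\sigma_-(\lambda)\le\tilde c_1\le c_+^*\},\\[2pt]
c_-^*&\text{on }B_4=\{\lambda\ge\nu_-^*,\ \tilde c_1<c_-^*\},\\[2pt]
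c_+^*&\text{on }B_5=\{\nu_1<\lambda<\nu_+^*,\ c_+^*<\tilde c_1<k(\lambda)\}\cup\{\lambda\ge\nu_+^*,\ \tilde c_1>c_+^*\}.
\end{array}
\]
Here $p_*$ is the smallest positive root of $\tilde c_1p-\HH_+(p)=\tilde c_1\lambda-\HH_-(\lambda)$.
\end{theorem}

Taking $\lambda=\infty$ in these two theorems gives the next one, which covers compactly supported data.

\begin{theorem}\label{thm:infty}
Assume {\rm(J), (F), (IC)}, $R_-<R_+$ and $\lambda^r=\lambda^l=\infty$. Then
\[
c_r=\begin{cases}c_+^*,&c_1\le c_+^*,\\ c_-(\bar p(c_1)),&c_+^*<c_1<\bar c_1,\\ c_-^*,&c_1\ge\bar c_1,\end{cases}
\qquad
c_l=\begin{cases}c_+^*,&c_1\le-c_+^*,\\ -c_1,&-c_+^*<c_1<-c_-^*,\\ c_-^*,&c_1\ge-c_-^*.\end{cases}
\]
\end{theorem}

\begin{remark}
These are Theorems 2.2--2.4 of \cite{JLLT}. We show in Section \ref{Sec:Speed} that $\nu_-^*<\nu_+^*<\Psi_+(\bar c_1)$, that $\hat g=g$ on $(\nu_-^*,\Psi_+(\bar c_1)]$, and that $\hat g=\bar c_1$ beyond this interval. So our regions are theirs, except that we include the boundary of $A_4$. The value on $B_2$ is printed as $c_-(p_*)$ in \cite[Theorem 2.3]{JLLT}. This is a misprint: their Lemma 4.15 also obtains $c_+(p_*)$.
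\end{remark}

Finally we vary $\tau$, keeping $\lambda^r$, $\lambda^l$ and $c_1$ fixed. For $c_1\in(-c_+^*(0),0)$ let
\begin{gather*}
\tau_\pm=\inf\{\tau\ge0:c_\pm^*(\tau)\le-c_1\},\qquad
\tau_\lambda=\inf\{\tau\ge0:c_-(\lambda^l;\tau)\le-c_1\},\\
\hat\tau=\inf\{\tau\ge0:\nu_-^*(\tau)\le\lambda^l\}.
\end{gather*}
Put $\mathcal I_{\rm lock}=[\tau_\lambda,\tau_+]$ if $\hat\tau\ge\tau_\lambda$, and $\mathcal I_{\rm lock}=[\tau_-,\tau_+]$ otherwise. This interval may be empty. For all other $c_1$ put $\mathcal I_{\rm lock}=\emptyset$. The following is \cite[Theorem 2.6]{JLLT}.

\begin{theorem}\label{thm:tau}
Assume {\rm(J), (F), (IC)} and $R_-<R_+$. Then $c_r$ is strictly decreasing in $\tau$. The speed $c_l$ equals $-c_1$ on $\mathcal I_{\rm lock}$, and $c_l(\tau)>c_l(\tau')$ for $\tau<\tau'$ unless both delays lie in $\mathcal I_{\rm lock}$.
\end{theorem}

\section{Upper and lower estimates}\label{Sec:Est}

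In this section we prove Theorem \ref{thm:main}. The hypotheses are invariant under $x\mapsto-x$, so we treat only the rightward direction. Write
\[
c=c_1,\qquad\lambda=\lambda^r,\qquad z=x-ct,\qquad \NN w=w_t-dJ*w+(d+\mu)w,
\]
so that $\NN u=\mu f(z,u(t-\tau,x))$. Let $c_r$ denote the right side of \eqref{eq:speed}. When $c\ge\sigma_+(\lambda)$, put $\ell=\ell_+(c,\lambda)\ge0$. Since $\HH_-(0)>0$,
\begin{equation}\label{eq:q}
cp-\HH_-(p)<\ell\qquad\text{for }0<p<q.
\end{equation}
In particular $\sigma_-(q)\ge c$ when $\ell=0$, so the two lines of \eqref{eq:speed} agree at $c=\sigma_+(\lambda)$.

\begin{lemma}\label{lem:comp}
Let $w$ be continuous and bounded above on $[t_0-\tau,t_1]\times\R$, and $C^1$ in $t>t_0$, with $w\le0$ for $t\le t_0$. Let $C\ge0$ and $w^+=\max\{w,0\}$. If $\NN w\le Cw^+(t-\tau,x)$ wherever $w>0$, then $w\le0$.
\end{lemma}

\begin{proof}
Let $\omega(t)$ be the supremum of $w^+$ up to time $t$. Wherever $w>0$ we have $w_t\le(d+C)\omega(t)$. Integrating from the last earlier zero of $w(\cdot,x)$ gives $\omega(t)\le(d+C)\int_{t_0}^t\omega$. By Gronwall's inequality, $\omega=0$.
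\end{proof}

\subsection{Upper estimate}

\begin{proposition}\label{prop:upper}
If $s>c_r$, then $\sup_{x\ge st}u(t,x)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
It suffices to bound $u$, for each $s>c_r$ close to $c_r$, by a finite sum of terms $Ce^{-p(x-st)}$ with $p>0$. Let $\LL U=\NN U-\mu r(z)U(t-\tau,x)$. By (F) and Lemma \ref{lem:comp} applied to $u-U$, a smooth function $U\ge0$ that dominates $\phi$ also dominates $u$, provided that $\LL U\ge0$ wherever $U<u$.

For $E=e^{-px+\gamma t}$ we have
\[
\LL E=\beta(z)E,\qquad \beta(z)=\gamma+\mu-\mu r(z)e^{-\tau\gamma}-D(p).
\]
The function $\beta$ lies between its two limits, and $\beta(\pm\infty)>0$ if $\gamma>\HH_\pm(p)$. If $0<p<\lambda$, then a multiple of $E$ dominates $\phi$.

\smallskip\noindent\textbf{Case 1: $c_r\ge c$.} Then $s>\max\{c,\sigma_+(\lambda)\}$. Choose $p\in(0,\lambda)$ with $\HH_+(p)<sp$, and let $E=e^{-p(x-st)}$. For some $K$ we have $\LL E>0$ when $z\ge K$. When $z\le K$ and $t\ge0$, we have $CE\ge M\ge u$ for large $C$. Hence $u\le CE$.

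\smallskip\noindent\textbf{Case 2: $c_r<c$.} We may assume $\sigma_-(q)=c_r<s<c$. Choose $p_-\in(0,q)$ with $\HH_-(p_-)<sp_-$, and put $\alpha=(c-s)p_-$. By \eqref{eq:q}, $\alpha<cp_--\HH_-(p_-)<\ell$. So there is $p_+\in(0,\lambda)$ with $\alpha<cp_+-\HH_+(p_+)$. The exponentials
\[
E_\pm=e^{-p_\pm z-\alpha t}
\]
satisfy $\LL E_\pm=\beta_\pm(z)E_\pm$ with $\beta_\pm(\pm\infty)>0$. Fix $K$ such that $\beta_\pm>0$ for $\pm z\ge K$. Note that $E_-=e^{-p_-(x-st)}$, and that $E_+\le e^{-p_+(x-st)}$ for $t\ge0$ if $p_+\le p_-$.

Suppose $R_+\ge R_-$. Then $\beta_+>0$ everywhere, so $u\le CE_+$, and we are done if $p_+\le p_-$. If $p_+>p_-$, then for large $C'$ the function $C'E_-$ dominates $\phi$, and it dominates $CE_+\ge u$ on $z\ge-K$. Since $\LL E_->0$ on $z\le-K$, we get $u\le C'E_-$.

Suppose $R_+<R_-$. Then $\HH_+<\HH_-$, so we may replace $p_+$ by $\min\{p_+,p_-\}$. Now $\inf\beta_->0$, and $E_+/E_-$ is bounded on $z\le K$. For large $A$ we therefore have $\LL(E_++AE_-)\ge0$ everywhere, and $u\le C(E_++AE_-)$.
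\end{proof}

\subsection{Lower estimate}

Let $m(t,x)=\min_{|y-x|\le1}u(t,y)$. We first show that a bounded move costs a bounded factor.

\begin{lemma}\label{lem:move}
For every $n\ge1$ there is $\kappa_n>0$ such that $m(t',x')\ge\kappa_nm(t,x)$ whenever $t\ge0$, $1\le t'-t\le n$ and $|x'-x|\le n$.
\end{lemma}

\begin{proof}
The function $V=e^{(d+\mu)t}u$ satisfies $V_t\ge dJ*V\ge0$. Integrating repeatedly gives
\begin{equation}\label{eq:iter}
u(t+T,\cdot)\ge e^{-(d+\mu)T}\frac{(dT)^j}{j!}\,J^{*j}*u(t,\cdot),\qquad j=0,1,2,\dots
\end{equation}
Since $(J*J)(0)=\int J^2>0$, the continuous function $J^{*j}$ is positive on $[-n-2,n+2]$ when $j$ is even and large.
\end{proof}

The next lemma provides the only subsolution we need.

\begin{lemma}\label{lem:sub}
Let $(R,\HH)$ be one of the pairs $(R_\pm,\HH_\pm)$, let $p\ge0$ and $\eps>0$, and put
\[
v=\HH'(p),\qquad\alpha=pv-\HH(p)+\eps .
\]
There are $R'\in(0,R)$, $N\ge2$ and $\Phi\in C^2(\R)$, positive on $(-N,N)$ and zero elsewhere, such that $w=e^{-\alpha t}\Phi(x-vt)$ satisfies $\NN w\le\mu R'w(t-\tau,x)$ on $\R^2$.
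\end{lemma}

\begin{proof}
Fix $L\ge v\tau$ with $\operatorname{supp}J\subset[-L,L]$. Let $\psi(\xi)=\max\{1-\xi^2/N^2,0\}^3$. Given $\eta>0$, we claim that for large $N$
\begin{equation}\label{eq:tangent}
\psi(\xi+y)\ge(1-\eta)\psi(\xi)+y\psi'(\xi)\qquad\text{for all }\xi\in\R,\ |y|\le L .
\end{equation}
For $|\xi|\ge N/2$ this holds because $\psi$ is convex on each half-line $|\xi|\ge N/\sqrt5$. For $|\xi|\le N/2$ it follows from Taylor's formula, because $\psi(\xi)\ge27/64$ and $\psi''\ge-6/N^2$.

Put $h=\HH(p)$, $a(y)=dJ(y)e^{py}$ and $b=\mu Re^{-\tau h}$. Equation \eqref{eq:disp} and its derivative in $p$ read
\[
\int a(y)\,dy+b=h+d+\mu,\qquad\int ya(y)\,dy-bv\tau=v .
\]
Let $\xi=x-vt$, $E=e^{-px+ht}$ and $W=E\psi(\xi)$. By \eqref{eq:tangent} and these two identities,
\begin{align*}
\NN W-\mu RW(t-\tau,x)
&=E\Big[(h+d+\mu)\psi(\xi)-v\psi'(\xi)-\int a(y)\psi(\xi-y)\,dy-b\psi(\xi+v\tau)\Big]\\
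&\le\eta(h+d+\mu)W .
\end{align*}
Choose $\eta$ with $\eta(h+d+\mu)=\eps/2$. Then $w=e^{-\eps t}W$ has the required form, with $\Phi(\xi)=e^{-p\xi}\psi(\xi)$, and
\[
\NN w\le\mu Re^{-\eps\tau}w(t-\tau,x)-\tfrac\eps2w .
\]
Any $R'<R$ close to $R$ will do, by the factor $e^{-\eps\tau}$ if $\tau>0$ and by the last term if $\tau=0$.
\end{proof}

Let $\Omega_\pm=\{(t,x):t\ge0,\ \pm(x-ct)\ge0\}$.

\begin{lemma}\label{lem:line}
Fix a sign, $p\ge0$ and $\eps>0$, and put $v=\HH_\pm'(p)$ and $\alpha=pv-\HH_\pm(p)+\eps$. There is $\kappa>0$ such that
\[
m(t_0+T,x_0+vT)\ge\kappa\min\{1,\,e^{-\alpha T}m(t_0,x_0)\}
\]
whenever $T\ge1$ and both points lie in $\Omega_\pm$. If $R_\pm=\min\{R_-,R_+\}$, this holds for all $t_0\ge0$, $x_0\in\R$ and $T\ge1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:move} we may assume $T>\tau+2$. Take $R'$, $N$ and $\Phi$ from Lemma \ref{lem:sub}. By (F) there are $K,\delta>0$ such that
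\begin{equation}\label{eq:minor}
f(z,u)\ge R'\min\{u,\delta\}\qquad\text{for }\pm z\ge K,
\end{equation}
and for all $z$ if $R_\pm=\min\{R_-,R_+\}$. With $m_0=m(t_0,x_0)$, define for $t_0\le t\le t_0+T$
\[
w=A\min\{m_0,e^{\alpha T}\}\,e^{-\alpha(t-t_0)}\,\Phi\big(x-x_0-v(t-t_0)\mp(K+N)\big).
\]
Then \eqref{eq:minor} holds on the support of $w$. We can choose $A>0$, independent of $t_0$, $x_0$ and $T$, with the following two properties.
\begin{itemize}
\item $w\le\delta$. Indeed, the factor in front of $\Phi$ is monotone in $t$, at most $AM$ at $t=t_0$, and at most $A$ at $t=t_0+T$.
\item $w\le u$ for $1\le t-t_0\le1+\tau$. Indeed, at these times $w\le CAm_0$ and $w$ is supported within a fixed distance of $x_0$, so Lemma \ref{lem:move} applies.
\end{itemize}
At any later point where $w>u$, Lemma \ref{lem:sub} and \eqref{eq:minor} give
\[
\NN(w-u)\le\mu R'\big(w-\min\{u,\delta\}\big)(t-\tau,x)\le\mu R'(w-u)^+(t-\tau,x).
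\]
By Lemma \ref{lem:comp}, $w\le u$ up to time $t_0+T$. So at time $t_0+T-1$, at the center of the support of $w$, the value of $m$ is at least a fixed multiple of $\min\{1,e^{-\alpha T}m_0\}$. Lemma \ref{lem:move} carries this bound to $(t_0+T,x_0+vT)$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $0<s<c_r$ and $B>0$, then $\liminf_{t\to\infty}\inf_{-B\le x\le st}u(t,x)>0$.
\end{proposition}

\begin{proof}
Since $\phi\not\equiv0$ and $f(z,u)>0$ for $u>0$, integrating the equation over $[0,\tau]$ shows that $u(\tau,\cdot)\not\equiv0$. By \eqref{eq:iter}, $u(\tau+1,\cdot)$ is positive and dominates a positive multiple of $\phi(0,\cdot)$. The equation, and the assertion for all $s$ and $B$, are unchanged if we move the origin to $(\tau+1,c(\tau+1))$. So we may assume that $u(0,\cdot)>0$ and, if $\lambda<\infty$, that $m(0,x)\ge e^{-\lambda x-o(x)}$ as $x\to+\infty$. Below, $\eps>0$ is arbitrary, $t$ is large, and $\kappa$ denotes positive constants independent of $t$.

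\smallskip\noindent\textbf{Step 1.} \emph{Ahead of the transition.} Let $s>0$ and $s\ge c$. Put
\[
p=\min\{\lambda,\Psi_+(s)\},\qquad v=\HH_+'(p)\le s,\qquad x_0=(s-v)t .
\]
Either $x_0=0$ or $p=\lambda<\infty$. In both cases $m(0,x_0)\ge\kappa e^{-px_0-\eps t}$. The segment from $(0,x_0)$ to $(t,st)$ lies in $\Omega_+$ and has velocity $v$, and
\[
px_0+(pv-\HH_+(p))t=(sp-\HH_+(p))t=\ell_+(s,\lambda)t .
\]
Lemma \ref{lem:line} therefore gives
\begin{equation}\label{eq:ahead}
m(t,st)\ge\kappa\min\{1,\,e^{-(\ell_+(s,\lambda)+2\eps)t}\}.
\end{equation}
If $c<\sigma_+(\lambda)$, then \eqref{eq:sign} and \eqref{eq:ahead} yield $m(t,st)\ge\kappa$ whenever $\max\{c,0\}<s<c_r$.

\smallskip\noindent\textbf{Step 2.} \emph{Behind the transition.} Let $c\ge\sigma_+(\lambda)$ and $0<s<c_r=\min\{c,\sigma_-(q)\}$. Put
\[
p=\min\{q,\Psi_-(s)\},\qquad v=\HH_-'(p)\le s,\qquad t_0=\frac{s-v}{c-v}\,t .
\]
Either $t_0=0$, or $p=q<\infty$ and $cp-\HH_-(p)=\ell$. In both cases
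\[
m(t_0,ct_0)\ge\kappa e^{-(cp-\HH_-(p))t_0-2\eps t},
\]
in the second case by \eqref{eq:ahead} with $s=c$. The segment from $(t_0,ct_0)$ to $(t,st)$ lies in $\Omega_-$ and has velocity $v$, and
\[
(cp-\HH_-(p))t_0+(pv-\HH_-(p))(t-t_0)=(sp-\HH_-(p))t=\ell_-(s,q)t .
\]
Lemma \ref{lem:line} gives $m(t,st)\ge\kappa\min\{1,e^{-(\ell_-(s,q)+3\eps)t}\}$. By \eqref{eq:sign}, $\ell_-(s,q)<0$, so again $m(t,st)\ge\kappa$.

\smallskip\noindent\textbf{Step 3.} \emph{Filling in.} Given $s<c_r$, Steps 1 and 2 provide $s'\in(s,c_r)$ and $t_1$ such that $m(t,s't)\ge\kappa$ for $t\ge t_1$. Apply Lemma \ref{lem:line} with the smaller of $R_\pm$, with $p=0$ and with $\eps=\HH_\pm(0)$. Then $v=\alpha=0$, so
\[
m(t,x)\ge\kappa\min\{1,m(t_0,x)\}\qquad\text{for all }x\in\R\text{ and }0\le t_0\le t-1 .
\]
Take $t_0=x/s'$ if $s't_1\le x\le st$, and $t_0=0$ if $-B\le x\le s't_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
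Propositions \ref{prop:upper} and \ref{prop:lower} and their reflections give the two speeds. For continuity, observe that when $c\ge\sigma_+(\lambda)$,
\begin{equation}\label{eq:minmax}
\sigma_-(q)=\min_{p>0}\max\{c_-(p),\,c-\ell/p\}.
\end{equation}
Indeed, for $p\le q$ the maximum is $c_-(p)$ by \eqref{eq:q}, and for $p>q$ it is at least $c-\ell/q=c_-(q)$. Since $c_-$ blows up at $0$ and $\infty$, the right side of \eqref{eq:minmax} is continuous in $(c,\ell)$. The functions $\sigma_+$ and $\ell_+$ are continuous, and the two lines of \eqref{eq:speed} agree where both apply.
\end{proof}

\begin{remark}\label{rem:bounded}
The bound $u\le u^*$, which is part of the setting of \cite{JLLT}, holds if $f(\cdot,u^*)\le u^*$. It does not follow from the conditions on $f$ listed there, and without some bound locking can fail. Take $c_1\in(-c_+^*,-c_-^*)$ and $f=r(z)u/(1+\zeta(z)u)$, where $r$ increases and $\zeta$ rises continuously from $0$ on $z\le0$ to $1$ on $z\ge1$. After reflection, Lemma \ref{lem:sub} with $R=R_+$ and $v=|c_1|$ gives a subsolution that moves with the habitat and has $\alpha<0$. If $r\ge R'$ on $[-2N,0]$, it fits where $f$ is linear, so $m(t,c_1t)$ grows exponentially. Applying Lemma \ref{lem:move} a further $\lfloor\eps t\rfloor$ times shows that $u$ is large at points moving leftward strictly faster than $|c_1|$.
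\end{remark}

\section{Explicit formulas of the spreading speed}\label{Sec:Speed}

What remains is calculus with convex functions. In this section $R_-<R_+$.

\begin{lemma}\label{lem:nu}
The minimizer $\nu_\pm^*$ increases strictly with $R_\pm$ and decreases strictly with $\tau$. In particular $\nu_-^*<\nu_+^*$.
\end{lemma}

\begin{proof}
Drop the subscripts, and put $\nu=\nu^*$, $h=\HH(\nu)$ and $b=\mu Re^{-\tau h}=h+\mu-D(\nu)$. Differentiating \eqref{eq:disp} and using $\nu\HH'(\nu)=h$, we get
\begin{equation}\label{eq:nu}
\nu D'(\nu)-D(\nu)+\mu=b(1+\tau h)=\mu R(1+\tau h)e^{-\tau h}.
\end{equation}
The left side increases with $\nu$, and $(1+y)e^{-y}$ decreases strictly on $y\ge0$. We mark a second set of parameters with tildes.

Suppose $\tilde R>R$, $\tilde\tau=\tau$ and $\tilde\nu\le\nu$. The right side of \eqref{eq:nu} forces $\tau\tilde h>\tau h$. Then $\tilde h>h$ and $\tilde b>b$, so the middle term has increased, a contradiction.

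Suppose $\tilde R=R$, $\tilde\tau>\tau$ and $\tilde\nu\ge\nu$. Then \eqref{eq:nu} forces $\tilde\tau\tilde h\le\tau h$. Hence $\tilde b\ge b$ and $\tilde h=\tilde b-\mu+D(\tilde\nu)\ge h$, which gives $\tilde\tau\tilde h>\tau h$, a contradiction.
\end{proof}

\subsection{Rightward Spreading Speed}

\begin{proof}[Proof of Theorem \ref{thm:right}]
Write $c=c_1$ and $\nu=\nu_-^*$. The function $g$ blows up at $\nu$ and at $\infty$, and $(p-\nu)^2g'(p)=(p-\nu)(\HH_+'(p)-g(p))$ has derivative $(p-\nu)\HH_+''(p)>0$. So $g$ decreases up to its only critical point, $\Psi_+(\bar c_1)$, and increases afterwards. Also
\[
g(p)-c_+(p)=\frac{\nu\,(c_+(p)-c_-^*)}{p-\nu}>0 .
\]
Hence $\bar c_1>c_+^*$, $\Psi_+(\bar c_1)>\nu_+^*$ and $\hat g>\sigma_+$.

On $A_1\cup A_4$ the first line of \eqref{eq:speed} gives the result. On the other regions $c\ge\sigma_+(\lambda)$. At $p=\min\{\lambda,\Psi_+(c)\}$ we have $cp-\HH_-(p)>\ell$, so $q$ is finite and $c_-(q)=c-\ell/q\le c$. Thus $c_r=c_-(\min\{q,\nu\})$.

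Since $c>\HH_-'(\nu)$, the function $cp-\HH_-(p)$ increases strictly on $[0,\nu]$. So $q\ge\nu$ if and only if $\ell\ge c\nu-\HH_-(\nu)$, that is,
\[
cp-\HH_+(p)\ge c\nu-\HH_-(\nu)\qquad\text{for some }p\le\lambda .
\]
This inequality fails for $0<p\le\nu$, and for $p>\nu$ it says $c\ge g(p)$. Hence $q\ge\nu$ exactly on $A_5$. On $A_2$ we have $c\ge\HH_+'(\lambda)$, so $\ell=c\lambda-\HH_+(\lambda)$ and $q=\underline p$. On $A_3$ we have $c<\HH_+'(\lambda)$, so $\ell=\ell_+(c,\infty)$ and $q=\bar p$. For $\lambda=\infty$, the same computation shows that $q=\nu$ exactly when $c=\min g$.
\end{proof}

\subsection{Leftward Spreading Speed}

\begin{proof}[Proof of Theorem \ref{thm:left}]
Write $c=\tilde c_1$ and $\nu=\nu_+^*$. Now $\ell=\ell_-(c,\lambda)$, and $q$ is the smallest positive root of $cp-\HH_+(p)=\ell$. On $B_1\cup B_4$ we have $c_l=\sigma_-(\lambda)$. On $B_3$ we have $\sigma_+(q)\ge c_+^*\ge c$, so $c_l=c$.

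By convexity and $\HH_+(\nu)>\HH_-(\nu)$, we have $k>\HH_-'$ on $(0,\nu)$. So $k'(p)=(k(p)-\HH_-'(p))/(\nu-p)>0$. Moreover $k(\nu_1)=c_+^*$. It follows that $c\ge\max\{c_+^*,\sigma_-(\lambda)\}$ on $B_2\cup B_5$, and that the condition
\begin{equation}\label{eq:k}
\lambda<\nu\quad\text{and}\quad c\ge k(\lambda)
\end{equation}
holds on $B_2$ and fails on $B_5$. On both regions $\sigma_+(q)\le c$, because either $q=\infty$ or $c_+(q)=c-\ell/q$. Thus $c_l=c_+(\min\{q,\nu\})$.

The function $cp-\HH_+(p)$ increases strictly on $[0,\nu]$. So $q\le\nu$ if and only if
\[
cp-\HH_-(p)\le c\nu-\HH_+(\nu)\qquad\text{for all }0<p\le\lambda .
\]
This inequality fails at $p=\nu$, and for $p<\nu$ it says $c\ge k(p)$. Hence $q\le\nu$ is equivalent to \eqref{eq:k}, and $c_l=c_+^*$ on $B_5$. On $B_2$ we have $c\ge k(\lambda)>\HH_-'(\lambda)$, so $\ell=c\lambda-\HH_-(\lambda)$ and $q=p_*$.
\end{proof}

\section{Effects of time delay on spreading speeds}\label{Sec:tau}

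As $\tau$ increases, $\HH_\pm$, $c_\pm^*$ and $\sigma_\pm$ decrease strictly, and $\ell_\pm$ increases strictly. These quantities and $\nu_\pm^*$ are continuous in $\tau$. If $p>0$ and $D(p)<\mu$, then \eqref{eq:disp} bounds $\tau\HH_\pm(p)$ independently of $\tau$. So $c_\pm^*(\tau)\to0$ as $\tau\to\infty$, and $\tau_\pm$ are finite.

\begin{proof}[Proof of Theorem \ref{thm:tau}]
Let $\tau<\tau'$. We first study \eqref{eq:speed} with $R_\pm$ in either order. If $c_1<\sigma_+(\lambda^r;\tau)$, then
\[
c_r(\tau)=\sigma_+(\lambda^r;\tau)>\max\{c_1,\sigma_+(\lambda^r;\tau')\}\ge c_r(\tau').
\]
Otherwise the second line of \eqref{eq:speed} applies at both delays, and $\sigma_-(q)$ decreases strictly by \eqref{eq:minmax}. So $c_r(\tau)\ge c_r(\tau')$, with equality if and only if $\sigma_-(q)\ge c_1$ at $\tau'$. Since $\ell>0$ at $\tau'$, by \eqref{eq:minmax} this means $c_-^*(\tau')\ge c_1$. Thus $c_r$ is nonincreasing, and
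\[
c_r(\tau)=c_r(\tau')\iff\sigma_+(\lambda^r;\tau)\le c_1\le c_-^*(\tau').
\]
The last condition cannot hold when $R_-<R_+$, so in that case $c_r$ is strictly decreasing.

By reflection, $c_l$ is nonincreasing, and
\[
c_l(\tau)=c_l(\tau')\iff\sigma_-(\lambda^l;\tau)\le-c_1\le c_+^*(\tau').
\]
This condition forces $c_1\in(-c_+^*(0),0)$. For such $c_1$ it says that $\tau,\tau'\in[\tau_0,\tau_+]$, where $\tau_0=\inf\{\tau\ge0:\sigma_-(\lambda^l;\tau)\le-c_1\}$. On this interval the parameters lie in $B_3$, so $c_l=-c_1$.

It remains to identify $\tau_0$. Clearly $\tau_-\le\tau_0\le\tau_\lambda$. By Lemma \ref{lem:nu}, $\sigma_-(\lambda^l;\tau)$ equals $c_-(\lambda^l;\tau)$ for $\tau<\hat\tau$, and $c_-^*(\tau)$ for $\tau\ge\hat\tau$. If $\hat\tau\ge\tau_\lambda$, this gives $\tau_0=\tau_\lambda$. If $\hat\tau<\tau_\lambda$, then either $\hat\tau=0$ or $c_-^*(\hat\tau)=c_-(\lambda^l;\hat\tau)>-c_1$. In both cases $\tau_-\ge\hat\tau$, so $\tau_0=\tau_-$.
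\end{proof}

\appendix
\section{Laplacian diffusion}\label{App}

The theorems also hold for bounded classical solutions when $J*u-u$ is replaced by $u_{xx}$. Put $D(p)=dp^2$ and $\NN w=w_t-dw_{xx}+\mu w$. Only three points change.

Lemma \ref{lem:comp}, for $w$ of class $C^2$ in $x$, follows from the weak maximum principle for functions bounded above. Apply it on the set $\{w>0\}$ over successive time intervals of length $\tau$, or to $e^{-Ct}w$ if $\tau=0$.

Inequality \eqref{eq:iter} is replaced by $u(t+T,\cdot)\ge e^{-\mu T}G_{dT}*u(t,\cdot)$, where $G$ is the heat kernel. Together with Duhamel's formula, this gives Lemma \ref{lem:move} and the normalization at the start of the proof of Proposition \ref{prop:lower}.

In Lemma \ref{lem:sub}, the argument for \eqref{eq:tangent} also gives $\psi''\ge-\eta\psi$. The two identities become $h+\mu-dp^2=b$ and $2dp-v=bv\tau$. Hence
\[
\NN W-\mu RW(t-\tau,x)=E\big[b\psi(\xi)+bv\tau\psi'(\xi)-b\psi(\xi+v\tau)-d\psi''(\xi)\big]\le\eta(b+d)W,
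\]
and we choose $\eta(b+d)=\eps/2$.

\end{document}
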